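\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{clm}[pro]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}

\newcommand{\bdy}{\partial}

\title{A direct proof of Bachman's barrier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachman proved that topologically minimal surfaces of low genus can be isotoped off a surface along which a 3-manifold has been glued by a complicated map. We give a direct proof, with a better constant, by fitting a single product region to a whole compact family of surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be obtained from a 3-manifold $X$ by identifying two incompressible boundary components, and let $F$ be the resulting surface. When the identification is complicated one expects a product region around $F$ that is too long for a minimal surface of small genus to cross. Bachman \cite{barrier} proved the counterpart of this for topologically minimal surfaces.

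To measure the gluing, fix an essential surface $Q\subset X$ incident to both boundary components. It leaves loops on $F$ from either side, and we take their distance in the curve complex. Bachman's theorem says that if $\chi(Q)$ is maximal and this distance is at least $14g(1-\chi(Q))$, then every closed topologically minimal surface of genus at most $g$ can be isotoped off $F$. Theorem \ref{t:main} below reaches the same conclusion from the smaller distance $14g-12\chi(Q)$, and does not need $\chi(Q)$ to be maximal.

The only earlier proof we know is the one in \cite{barrier}, published with revised estimates in \cite{stab}. It builds on Li's treatment of index 0 and 1 \cite{li}, and has four stages. The main theorem of \cite{index} cuts the surface along $F$. A second index theory, which allows $\bdy$-compressions, is developed by an obstruction argument on a dual cell decomposition. The argument of \cite{index} is run again in that theory to make the intersection with $Q$ essential. Finally, arcs of intersection are counted. We do without the first three stages. Topological minimality is used once, and is never passed on to a compressed or cut surface.

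Here is the plan. In Section \ref{s:family} a topologically minimal surface $H$ gives a compact family of isotopic surfaces $H_t$. In any product region avoiding certain small balls, some $H_t$ has no level curve that bounds a compression. Unless $H$ can be isotoped off $F$, this $H_t$ meets every regular level in an essential loop, and Section \ref{s:product} shows that its loops at the two ends of the region are then close. In Section \ref{s:gluing} we choose the region so that, for \emph{every} $t$, the loops at each end are close to $\bdy Q$. This is possible because compactness reduces the task to finitely many moves, and these can be made on disjoint parallel surfaces.

Several ingredients are borrowed. The family $H_t$ is a variant of the one in \cite[Theorem 3.2]{index}; see also Iguchi's recent use of it \cite{iguchi}. Treating a compact family on finitely many parallel slices is Hatcher's device \cite{hatcher}, and mapping a parameter space to a complex by means of level curves goes back to Ivanov \cite{ivanov}. Section \ref{s:product} is in the spirit of Hartshorn \cite{hartshorn} and Bachman--Schleimer \cite{bs}. Counting arcs that are parallel on two surfaces, and using a frontier annulus of the characteristic submanifold, are ideas from \cite{li}.

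For connected $H$ the proof relies only on classical surface and 3-manifold topology. One result of \cite{index} is quoted, solely to discard components of a disconnected $H$ that are split off by a sphere.

\section{Families of topologically minimal surfaces}
\label{s:family}

We work smoothly. All surfaces and 3-manifolds, other than covers, are compact and orientable. The genus of a disconnected surface is the sum of the genera of its components. A \emph{compact family} of surfaces is given by a continuous map from a compact space to a space of smooth embeddings.

Let $H$ be a closed separating surface, without torus components, in an irreducible 3-manifold $M$. A \emph{compression} is a disk $D$ such that $D\cap H=\bdy D$ is essential in $H$. The \emph{disk complex} $\Gamma(H)$ has a vertex for each isotopy class of compressions, and a simplex for each finite set of classes that can be realized disjointly.

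\begin{dfn}[\cite{index}]
The surface $H$ is \emph{topologically minimal} if $\Gamma(H)$ is empty or has a non-trivial homotopy group $\pi_k$, $k\ge 0$.
\end{dfn}

Call $H$ \emph{unsplit} if every sphere in $M\setminus H$ bounds a ball in $M\setminus H$. In that case an innermost disk argument shows that compressions with pairwise disjoint boundaries span a simplex.

\begin{lem}
\label{l:level}
Let $L\subset M$ be a closed, connected, incompressible surface of positive genus, transverse to $H$. Suppose $L$ cannot be isotoped off $H$, and no loop of $H\cap L$ bounds a compression for $H$. Then some loop of $H\cap L$ is essential in $L$.
\end{lem}

\begin{proof}
Suppose all the loops bound disks in $L$. If some are essential in $H$, take one of these that is innermost in $L$. Surgering its disk along disks of $H$ produces a compression. Otherwise all the loops bound disks in both surfaces. As $M$ is irreducible, they can be removed by isotoping $L$ across balls, starting with loops innermost in $H$.
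\end{proof}

Given a product region $F\times[a,b]\subset M$, we call $F_s=F\times\{s\}$ a \emph{level}.

\begin{pro}
\label{p:family}
Let $H$ be unsplit and topologically minimal, and let $F\subset M$ be a closed surface. There is a compact family $\{H_t\}$ of surfaces isotopic to $H$, and a finite union $B$ of disjoint balls in ${\rm int}(M)\setminus F$, with the following property. For every product region $F\times[a,b]\subset M\setminus B$ there is a $t$ such that no level transverse to $H_t$ contains the boundary of a compression for $H_t$.
\end{pro}

\begin{proof}
If $\Gamma(H)$ is empty, take the family $\{H\}$. Otherwise there is a finite subcomplex $K$, with vertices $v_1,\dots,v_n$, whose inclusion in $\Gamma(H)$ is not null-homotopic. Represent $v_i$ by a disk $D_i$, so that $\bdy D_i\cap\bdy D_j=\emptyset$ whenever $v_i$ and $v_j$ are adjacent. This can be done by taking the boundaries close to hyperbolic geodesics.

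By general position we may choose disjoint small balls $B_i$, centered on $\bdy D_i$, that miss $F$ and the other disks. Let $B$ be their union. Choose an ambient isotopy $\psi_i^\tau$, $0\le\tau\le1$, starting at the identity, with $\psi_i^\tau(D_i)\subset B_i$ for $\tau\ge 1/(2n)$. Take its support so close to $D_i$ that it misses $B_j$ for $j\neq i$, and misses $\bdy D_j$ for $v_j$ adjacent to $v_i$.

Use barycentric coordinates to place $K$ in $\mathbb R^n$, and let $C$ be the cone on $K$ from the origin. For $t\in C$ put
\[\Psi_t=\psi_1^{t_1}\circ\dots\circ\psi_n^{t_n},\qquad H_t=\Psi_t(H).\]
If $t_i\ge 1/(2n)$, then the factors to the right of $\psi_i^{t_i}$ fix $\bdy D_i$ and those to the left fix $B_i$. Hence
\begin{equation}
\label{e:small}
t_i\ge 1/(2n)\quad\Longrightarrow\quad \Psi_t(\bdy D_i)\subset B.
\end{equation}

Suppose the conclusion fails for some product region. A transverse intersection varies by isotopy under small changes of $t$. So $C$ has a finite open cover $\{U_k\}$, with a vertex $e_k$ of $\Gamma(H)$ for each $k$, such that for $t\in U_k$ the boundary of $\Psi_t(e_k)$ is isotopic to a loop in which $H_t$ meets a level transversally. For fixed $t$, any two such loops are equal or disjoint, and they all miss $B$. By (\ref{e:small}), the vertices $e_k$ with $t\in U_k$ and the vertices $v_i$ with $t_i\ge 1/(2n)$ together span a simplex.

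A partition of unity $\{\rho_k\}$ subordinate to the cover therefore defines a map $\Phi=\sum\rho_ke_k\colon C\to\Gamma(H)$. For $t\in K$, let $\Lambda(t)$ be the point of $K$ whose coordinates are proportional to $\max\{0,t_i-1/(2n)\}$. These are not all zero, since $\sum t_i=1$. Straight lines give homotopies from the inclusion of $K$ to $\Lambda$, and from $\Lambda$ to $\Phi|_K$. But $\Phi|_K$ extends over the cone, a contradiction.
\end{proof}

\section{Distance across a product region}
\label{s:product}

Let $F$ be a closed connected surface of positive genus. We write $d$ for distance in its curve complex, or in the Farey graph if $F$ is a torus, and $i$ for geometric intersection number. We begin with two standard estimates; see \cite{bowditch} and \cite[Lemma 2.1]{hempel} for the first.

\begin{lem}
\label{l:distance}
If $\alpha,\beta$ are essential loops with $i(\alpha,\beta)=m$, then $d(\alpha,\beta)\le m+1$. If $m\ge1$, then also $d(\alpha,\beta)\le 2+2\log_2m$.
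\end{lem}

\begin{proof}
On a torus both follow from the familiar bound $d\le 1+\log_2 m$ for $m\geq 1$. In higher genus, loops meeting at most twice do not fill, so $d\le2$ when $m\le 2$, and $d\le1$ when $m=0$. If $m\ge3$, surger $\alpha$ along an arc of $\beta$ between consecutive intersections. One of the two resulting loops, $\alpha'$, has $i(\alpha',\alpha)\le1$ and $i(\alpha',\beta)\le m/2$, and it is essential because there are no bigons. Both bounds follow by induction.
\end{proof}

\begin{lem}
\label{l:arcs}
Disjoint essential arcs in a connected surface $P$ with $\chi(P)<0$ form at most $-3\chi(P)$ parallel classes. If the components of $\bdy P$ are colored with two colors, and each arc joins different colors, there are at most $-2\chi(P)$ classes.
\end{lem}

\begin{proof}
Cut along one arc from each of the $E$ classes. Every resulting disk has at least $k$ sides coming from arcs, where $k=3$ in the first case and $k=4$ in the second. Thus $\chi(P)\le 2E/k-E$.
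\end{proof}

The next result must apply to any member of a family, so we cannot assume that the height function is Morse.

\begin{pro}
\label{p:product}
Let $F\times[a,b]\subset{\rm int}(M)$ have incompressible levels. Let $H\subset M$ be a closed surface of genus at most $g$, without sphere or torus components, transverse to $F_a$ and $F_b$. Suppose every level transverse to $H$ meets it in a loop that is essential in that level. Then there are essential loops $\alpha\subset H\cap F_a$ and $\beta\subset H\cap F_b$ with $d(\alpha,\beta)\le 7(g-1)$.
\end{pro}

\begin{proof}
Let $h$ be the height function of the product.

\begin{clm}
\label{c:thin}
Each $c\in[a,b]$ has an interval neighborhood $J$ such that $F\times J$ carries a vector field $\xi$ with $\xi h=1$, finitely many of whose flow lines lie in $H$, while each of the others meets $H$ at most once.
\end{clm}

\begin{proof}
Write $H=u^{-1}(0)$, where $u$ is defined near $H$ and $du\neq0$, and let $Y=H\cap F_c$. On the compact set where $H$ is tangent to $F_c$ we have $\bdy u/\bdy h\ne0$. The rest of $Y$ is a 1-manifold. By Sard's theorem, for a suitable small $\eta$ the function $w=\bdy u/\bdy h-\eta$ has the sign of $\bdy u/\bdy h$ at the tangencies, and has finitely many zeros on $Y$, all simple.

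Near each zero, $(w,u,h)$ are coordinates, and in them we set $\xi=\bdy_h+w\,\bdy_u$. Extend $\xi$ so that $\xi h=1$ and $\xi u$ has the sign of $w$ at all other points of $Y$. These conditions are convex and can be met locally, by the vertical field at tangencies and by independence of $du$ and $dh$ elsewhere. Near a zero, the flow line $w=u=0$ lies in $H$ and the others meet $H$ at most once. Near any other point of $Y$ the flow is transverse to $H$. By compactness, any sufficiently short $J$ will do.
\end{proof}

Choose regular values $a=s_0<\dots<s_m=b$ so that each $[s_k,s_{k+1}]$ lies in such an interval. Choose a loop $\alpha_k\subset H\cap F_{s_k}$ that is essential in its level, and hence in $H$. Put $i_k=i(\alpha_k,\alpha_{k+1})$. We first show that
\begin{equation}
\label{e:sum}
\sum i_k\le 4(g-1).
\end{equation}

Project $F\times[s_k,s_{k+1}]$ to $F$ along $\xi$. The points where the images of $\alpha_k$ and $\alpha_{k+1}$ meet correspond to flow segments in $H$ joining these loops. Cut $H$ along all the loops $\alpha_j$. The segments, for all $k$, become disjoint essential arcs in the pieces.

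Recall that a loop in the product which is null-homotopic in $M$ is null-homotopic in the product. So if a segment from $\alpha_k$ to $\alpha_{k+1}$ lies in an annular piece, then these loops are homotopic in $F$, and $i_k=0$. If two such segments are parallel, then the corresponding points of $F$ are joined by homotopic subarcs of the two loops. They therefore come from the same pair of lifts in the universal cover of $F$, up to deck transformations. The number of orbits of pairs of lifts that meet is at least $i_k$. Thus $i_k$ is at most the number of parallel classes of segments from $\alpha_k$ to $\alpha_{k+1}$ in non-annular pieces. Coloring $\alpha_j$ by the parity of $j$, we obtain (\ref{e:sum}) from Lemma \ref{l:arcs}.

Now form a graph whose vertices are the isotopy classes in $F$ of the loops $\alpha_k$, with one edge for each consecutive pair. Take a shortest path $\beta_0,\dots,\beta_n$ from a class occurring in $H\cap F_a$ to a class occurring in $H\cap F_b$, and represent each $\beta_j$ by one of the $\alpha_k$.

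We claim that no two of $\beta_0,\dots,\beta_{n-1}$ are parallel in $H$. Suppose an annulus $A\subset H$ joins $\beta_l$ to $\beta_j$, where $j<l<n$. Follow $A$ from $\beta_l$ until it reaches either $\beta_j$ or a loop of $A\cap(F_a\cup F_b)$ that is essential in $A$. The interior of this subannulus meets $F_a\cup F_b$ only in null-homotopic loops, so its two ends are homotopic in the product. Hence the class of $\beta_l$ equals that of $\beta_j$, or occurs in $H\cap(F_a\cup F_b)$. Either way there is a shorter path.

It follows that $n\le 3(g-1)$. The path uses each edge at most once, so Lemma \ref{l:distance} and (\ref{e:sum}) give $d(\beta_0,\beta_n)\le n+\sum i_k\le7(g-1)$.
\end{proof}

\section{Complicated gluings}
\label{s:gluing}

In this section $X$ is an irreducible 3-manifold with incompressible boundary, none of whose components is an $I$-bundle. The manifold $M$ is obtained by identifying two components $F_-$ and $F_+$ of $\bdy X$ to a surface $F$. We view $X$ as the complement in $M$ of an open product neighborhood of $F$. Then $M$ is irreducible, $F$ is incompressible, and $X$ is $\pi_1$-injective in $M$. The letter $G$ stands for either $F_-$ or $F_+$.

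A properly embedded surface in $X$ is \emph{essential} if it is incompressible and $\bdy$-incompressible and has no sphere or disk components. A \emph{singular annulus} is a map $(S^1\times I,S^1\times\bdy I)\to(X,\bdy X)$. It is essential if it is $\pi_1$-injective and its spanning arc is not homotopic, rel endpoints, into $\bdy X$.

Let $R$ be a connected essential surface incident to $G$, and pass to the universal cover of the component of $X$ containing it. We call the boundary components of this cover \emph{planes}. As $R$ is essential, each lift of $R$ meets each plane in at most one line, and lifts of essential arcs of $R$ join distinct planes. The lifts of $R$ are dual to a tree $T_R$.

\begin{dfn}
The surface $R$ is \emph{rigid at $G$} if the core of every essential singular annulus incident to $G$ can be homotoped off $R$.
\end{dfn}

A non-trivial deck transformation that preserves two distinct planes is the core of an essential singular annulus. So rigidity implies:
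\begin{itemize}
\item[$(*)$] A deck transformation that preserves a plane over $G$, and a second plane, fixes a vertex of $T_R$.
\end{itemize}

Two transverse systems of loops in $\bdy X$ are \emph{tight} if, in the universal cover of each component of $\bdy X$, a lift of a loop of one meets a lift of a loop of the other at most once. Removing bigons by an isotopy of either system makes them tight, and tightness survives small perturbations. Note that inessential loops of one system then miss the other system.

\begin{lem}
\label{l:count}
Let $R$ be rigid at $G$. Let $P$ be a closed surface in $M$ without sphere components, or an essential surface in $X$. Suppose $P$ is transverse to $\bdy X$ and $R$, and that $P\cap\bdy X$ and $\bdy R$ are tight. Then at most
\[-6\chi(P)\cdot\max\{1,-3\chi(R)\}\]
arcs of $P\cap R$ are both essential in $R$ and incident to $G$.
\end{lem}

\begin{proof}
If $P$ is closed, cut it along the loops of $P\cap\bdy X$ that are essential in $\bdy X$. Otherwise the pieces of $P$ are just its components. No piece has positive Euler characteristic. By tightness, our arcs are properly embedded in the pieces. They are essential there, because they are not homotopic into $\bdy X$ and $X$ is $\pi_1$-injective.

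Lift one of the arcs. It joins a plane $\Pi$ over $G$ to a different plane $\Pi'$. Let $\ell\subset\Pi$ be the lift of a loop of $P\cap G$ through its endpoint. By tightness $\ell$ crosses each lift of $R$ at most once, so it traces out a geodesic in $T_R$.

If the arc lay in an annular piece, the core of that piece would give a deck transformation preserving $\Pi$ and $\Pi'$ and translating along this geodesic. This contradicts $(*)$.

Next suppose that three of the arcs are parallel both in a piece of $P$ and in $R$. Using the parallelism in $P$, and $\pi_1$-injectivity, lift all three to arcs running from $\ell$ to $\Pi'$. They lie on distinct lifts of $R$. Two of these lifts are crossed by $\ell$ in the same direction, relative to a fixed coorientation of $R$. Using the parallelism in $R$, we find a deck transformation $\sigma$ that takes the first of the two lifts to the second, and takes the first arc to one parallel to the second. Thus $\sigma$ preserves the pair $\{\Pi,\Pi'\}$. It also carries an edge of a geodesic in $T_R$ to another, coherently oriented, edge of that geodesic, so it acts as a translation. Then $\sigma^2$ contradicts $(*)$.

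By Lemma \ref{l:arcs} there are at most $-3\chi(P)$ parallel classes in the non-annular pieces, and at most $\max\{1,-3\chi(R)\}$ in $R$. Each pair of classes contains at most two arcs.
\end{proof}

To find rigid surfaces we use the characteristic submanifold theorem \cite{js,johannson}, in the following form. There is a submanifold $\Sigma\subset X$ whose frontier consists of essential annuli and incompressible tori. Each component of $\Sigma$ is an $I$-bundle meeting $\bdy X$ in its $\bdy I$-subbundle, or a Seifert fibered space meeting $\bdy X$ in a union of fibers. Every essential singular annulus is homotopic, as a map of pairs, into $(\Sigma,\Sigma\cap\bdy X)$.

\begin{lem}
\label{l:rigid}
Let $Q\subset X$ be an essential surface, let $q=-\chi(Q)$, and let $\gamma_0$ be a loop of $Q\cap G$. There is a surface $R$ that is rigid at $G$, and a loop $\gamma$ of $R\cap G$, such that one of the following holds:
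\begin{enumerate}
\item $R$ is a component of $Q$ other than an annulus, and $\gamma=\gamma_0$.
\item $R$ is an annulus, and $d(\gamma,\gamma_0)\le 6q+1$.
\end{enumerate}
\end{lem}

\begin{proof}
If no essential singular annulus is incident to $G$, the component of $Q$ containing $\gamma_0$ satisfies (1). Suppose there is one, so that $\Sigma$ meets $G$. If a frontier annulus of $\Sigma$ meets $G$, it is rigid and we call it $R$.

Otherwise $G$ lies in a component $\Sigma_0$ of $\Sigma$. Since $X$ has no $I$-bundle components, $\Sigma_0$ is Seifert fibered and is not the twisted $I$-bundle over the Klein bottle. It is not a solid torus, as $G$ is incompressible. So either its base orbifold is hyperbolic, or $\Sigma_0=G\times I$ and the far end meets $\bdy X$ in a non-empty union of fibered annuli. In both cases there is a vertical essential annulus $R$ incident to $G$. In both cases, too, the core of an essential singular annulus incident to $G$ is homotopic to a power of the fiber; in the first, this is because distinct peripheral subgroups of the orbifold group meet trivially. Hence $R$ is rigid.

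Let $\gamma$ be a loop of $R\cap G$. Make $Q$ and $R$ transverse, with tight boundaries. An arc of $Q\cap R$ that is inessential in $R$ would lift to an arc with both ends on one boundary line of a lift of $R$. Both ends would also lie on the single line in which the corresponding lift of $Q$ meets that plane, contradicting tightness. So all the arcs span $R$, and Lemma \ref{l:count} gives $i(\gamma,\gamma_0)\le 6q$. Now apply Lemma \ref{l:distance}.
\end{proof}

Fix $g\ge2$. Put $N=72q(g-1)$ in case (1), and $N=12(g-1)$ in case (2). If the surface $P$ of Lemma \ref{l:count} is closed of genus at most $g$, then the arcs counted there have at most $N$ endpoints on $\gamma$. Moreover, for any essential loop $\alpha\subset G$,
\begin{equation}
\label{e:end}
i(\alpha,\gamma)\le N\quad\Longrightarrow\quad d(\alpha,\gamma_0)\le 3+6q+2\log_2\big(12(g-1)\big).
\end{equation}
This follows from Lemma \ref{l:distance}. In case (1) we use that $q\ge1$, so that $2\log_2(6q)\le6q$.

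The next proposition is the main step. It assumes nothing about how the surfaces compress.

\begin{pro}
\label{p:collar}
Let $R$, $\gamma$ and $N$ be as above. Let $\{H_t\}$ be a compact family of closed surfaces in $M$, of genus at most $g$ and without sphere components. Let $B$ be a finite union of disjoint balls in ${\rm int}(X)$. Then $G$ has a collar in $X\setminus B$, with inner boundary $G'$, such that for each $t$ some loop in $G'$ isotopic to $\gamma$ meets $H_t$ transversally in at most $N$ points.
\end{pro}

\begin{proof}
Isotope $R$ off $B$. Choose a collar $\bdy X\times[0,1]$ that misses $B$ and in which $R$ is vertical, and let $X_s=X\setminus(\bdy X\times[0,s))$.

We first adjust $R$ in this collar. For each $t$ there is an $s\in(0,1)$ with $H_t$ transverse to $\bdy X_s$, and an isotopy of $\bdy X_s$ that makes $R\cap\bdy X_s$ and $H_t\cap\bdy X_s$ tight. The same isotopy works for all nearby $t$ and $s$. By compactness, finitely many isotopies serve the whole family, and we may assign them \emph{distinct} levels $s_j$. Take disjoint thin layers around these levels. Across the $j$th layer, run the $j$th isotopy forwards, finishing at level $s_j$, and then backwards. This defines a level-preserving isotopy of $X$, which we apply to $R$. Now for each $t$ there is a $j$ such that $H_t$ is transverse to $\bdy X_{s_j}$ and meets it in a system that is tight with $R\cap \bdy X_{s_j}$.

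Next let $R_r$, $|r|<1$, be the slices of a product neighborhood of $R=R_0$ missing $B$. Fix $t$, and $j$ as above. For small $r$ the tightness persists with $R_r$ in place of $R$, and for almost every $r$ the surface $H_t$ is transverse to $R_r$. For such an $r$ we may apply Lemma \ref{l:count} to $R'=R_r\cap X_{s_j}$ in $X_{s_j}$. Let $\gamma'$ be the loop of $\bdy R'$ corresponding to $\gamma$. Take the union of $\gamma'$ with all the disks cut off from $R'$ by inessential arcs of $H_t\cap R'$ ending on $\gamma'$. The frontier in $R'$ of a small regular neighborhood of this union is a loop parallel to $\gamma'$. It meets $H_t$ transversally, once for each endpoint on $\gamma'$ of an essential arc, and hence at most $N$ times.

This count is unchanged if we vary $t$ slightly, or move the loop to a nearby slice. By compactness again, there are finitely many loops $\delta_k$, on \emph{distinct} slices, such that each $H_t$ meets one of them transversally in at most $N$ points. Within its slice, $\delta_k$ is joined by an annulus to a loop of $G$ isotopic to $\gamma$. These annuli are disjoint and miss $B$. Start with a thin collar of $G$, and push its inner boundary along all of the annuli until it contains every $\delta_k$.
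\end{proof}

\begin{thm}
\label{t:main}
Let $X$ be a compact, orientable, irreducible 3-manifold, possibly disconnected, whose boundary is incompressible and none of whose components is an $I$-bundle. Form the orientable manifold $M$ by identifying two components of $\bdy X$ via $\phi\colon F_-\to F_+$, and call the resulting surface $F$. Let $Q\subset X$ be an essential surface, possibly disconnected, incident to $F_-$ and $F_+$. Suppose that
\[d(\phi(\gamma_0^-),\gamma_0^+)\ge 14g-12\chi(Q)\]
for some loops $\gamma_0^\pm$ of $Q\cap F_\pm$. Then every closed topologically minimal surface in $M$ of genus at most $g$ can be isotoped off $F$.

In particular, this holds if $d(\phi(Q\cap F_-),Q\cap F_+)\ge14g(1-\chi(Q))$.
\end{thm}

\begin{proof}
Suppose $H$ is a counterexample with the fewest components. We claim $H$ is unsplit. If not, some ball $E$ with boundary disjoint from $H$ contains a component of $H$. If $H\subset E$, as must happen when $H$ is connected, then shrinking $E$ moves $H$ off $F$. Otherwise we quote \cite[Theorem 4.7]{index}: if the disjoint union of two separating surfaces in an irreducible 3-manifold is topologically minimal, then so is each of them. Thus $H\setminus E$ can be moved off $F$ by an ambient isotopy, after which we shrink $E$. This proves the claim. In particular $H$ has no sphere components, and $g\ge2$.

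Let $\{H_t\}$ and $B$ be given by Proposition \ref{p:family}, and take the product neighborhood of $F$ thin enough to miss $B$. Let $q=-\chi(Q)$. Lemma \ref{l:rigid}, applied to $\gamma_0^\pm$, gives loops $\gamma^\pm$ and numbers $N^\pm$. Apply Proposition \ref{p:collar} to $F_-$. What remains of $X$ after this collar is removed is again a copy of $X$ containing $B$, and there we apply the proposition to $F_+$. The two collars and the neighborhood of $F$ form a product region in $M\setminus B$ whose levels are isotopic to $F$.

For this region, take the surface $H_t$ provided by Proposition \ref{p:family}. By Lemma \ref{l:level}, every level transverse to $H_t$ meets it in an essential loop. Choose such levels $F_a$ and $F_b$ so close to the two ends of the region that they still contain copies of $\gamma^-$ and $\gamma^+$ meeting $H_t$ in at most $N^-$ and $N^+$ points. Proposition \ref{p:product} gives essential loops $\alpha\subset H_t\cap F_a$ and $\beta\subset H_t\cap F_b$ with $d(\alpha,\beta)\le7(g-1)$. Applying (\ref{e:end}) to each of them, we get
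\begin{align*}
d(\phi(\gamma_0^-),\gamma_0^+)&\le 7(g-1)+2\Big(3+6q+2\log_2\big(12(g-1)\big)\Big)\\
&=7g-1+12q+4\log_2\big(12(g-1)\big)\\
&<14g+12q.
\end{align*}
The last step is the inequality $4\log_2(12(g-1))<7g+1$. For $g=2$ it says $12^4<2^{15}$, and each increase in $g$ adds at most 4 on the left and 7 on the right. This contradicts the hypothesis.

The final assertion holds because $14g+12q\le14g(1+q)$.
\end{proof}

\end{document}
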